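\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\eps}{\epsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\title{Trace Reconstruction over All\\ Discrete Memoryless Synchronization Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discrete memoryless synchronization channel replaces each input symbol by an independent random word whose distribution depends arbitrarily on that symbol.
We prove a dichotomy for all such channels, over all finite alphabets.
Either two distinct inputs of the same finite or infinite length have identically distributed traces, or the first $n$ symbols of every input can be recovered from $\exp(o(n))$ traces.
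In the second case $\exp(O(n^{1/3}))$ traces suffice whenever the output lengths have finite variance, and the algorithm only needs the frequencies of words of bounded length at each position.
A parallel dichotomy holds for mean-based algorithms.
We also prove matching lower bounds for these algorithms over every channel whose output lengths are random and have finite mean.
Finite variance is exactly the condition for the exponent $n^{1/3}$, and tails of order $t^{-\alpha}$ with $1<\alpha<2$ give the exponent $n^{1/(1+\alpha)}$.
\end{abstract}

\section{Introduction}

A channel with synchronization errors turns an input word $x$ into a random word, called a \emph{trace}, in which the origin of each symbol is no longer known.
Worst-case trace reconstruction asks how many independent traces are needed to recover an arbitrary $x$.
The problem goes back to Levenshtein~\cite{Lev01} and, for the deletion channel, to Batu, Kannan, Khanna, and McGregor~\cite{BKKM04}.
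Holenstein, Mitzenmacher, Panigrahy, and Wieder~\cite{HMPW08} gave the first subexponential bound at a constant deletion rate.
Their algorithm is \emph{mean-based}: it uses only the expected value of each trace coordinate.
De, O'Donnell, and Servedio~\cite{DOS17} and Nazarov and Peres~\cite{NP17} then determined the cost of such algorithms over the deletion channel to be $\exp(\Theta(n^{1/3}))$.

Cheraghchi, Downs, Ribeiro, and Veliche~\cite{CDRV} extended the upper bound to binary \emph{oblivious} channels, whose randomness does not depend on the input.
They assumed sub-exponential output lengths and a condition that is necessary for mean-based algorithms.
They closed with three problems: to treat all of Dobrushin's synchronization channels~\cite{Dob67}, to prove lower bounds for those channels, and to decide whether the tail assumption is needed.

The first problem needs a new argument for two reasons.
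When the output length depends on the input symbol, the mean trace is no longer a Littlewood polynomial after a change of variable.
Moreover, for some channels the mean trace carries no information although the traces do.
This leads to the following question: \emph{Is subexponential reconstruction possible over every synchronization channel that does not confuse two inputs outright?}
We show that it is, provided that infinite inputs are counted as inputs.
We also determine the cost of mean-based algorithms and of their bounded-window analogues.
The result covers four-letter alphabets with symbol-dependent errors, as arise in DNA sequencing.

\subsection{Related Work}

For the deletion channel, much better bounds are known for algorithms that are not mean-based.
Chase~\cite{Cha21} obtained $\exp(\widetilde O(n^{1/5}))$ traces, and Burudgunte, Valiant, and Wang~\cite{BVW26} obtained a quasipolynomial bound.
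A subsequent preprint~\cite{OAIu} gives $\exp(O((\log n)^3(\log\log n)^6))$, and another~\cite{OAIl} gives the lower bound $n^{\Omega(\log\log n)}$.
We do not improve any of these bounds.
The two quasipolynomial arguments express products of statistics as further statistics, using identities specific to the deletion channel.
Our arguments use only the independence of the outputs of different symbols.

Hartung, Holden, and Peres~\cite{HHP17} treat symbol-dependent deletion probabilities, and position-dependent ones under regularity assumptions.
Rubinstein~\cite{Rub24} treats compositions of insertion, deletion, and bit-flip channels.
Lower bounds for algorithms based on local statistics are known for the deletion channel~\cite{CDLS24,CGLSZ24}.
The formulation in which one recovers a prefix of an infinite input is used by Holden, Pemantle, Peres, and Zhai~\cite{HPPZ}.

Two steps of our proofs are classical.
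Moving a lower bound for an analytic function from an interior point to a short arc follows Borwein and Erd\'elyi~\cite{BE97}, as applied in~\cite{DOS17,NP17,CDRV}.
The pigeonhole step in the lower bound is in the style of Borwein, Erd\'elyi, and K\'os~\cite{BEK99}.
The new step is a compactness argument that supplies the interior point for an arbitrary channel, uniformly over all possible common prefixes.

\subsection{Notation}

The input and output alphabets $\cA$ and $\cB$ are finite, and $|\cA|\ge2$.
The length of a word $x$ is $|x|$, which may be $\infty$, and concatenation is written as juxtaposition.
We write $\E[X;F]$ for $\E[X\mathbf 1_F]$.
Logarithms are natural.
Constants may depend on the channel and on the window length $k$ defined below, but never on the inputs or their lengths.

\subsection{Channel Model}

A \emph{discrete memoryless synchronization channel} $\Ch$ assigns to each $a\in\cA$ a random finite word $Y_a$ over $\cB$, possibly empty.
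On input $x$, it draws independent copies of $Y_{x_1},Y_{x_2},\dots$, which we call \emph{blocks}, and outputs their concatenation $Y_x$.
We write
\[
M_a=|Y_a|,\qquad g_a(z)=\E[z^{M_a}],\qquad g_u(z)=\prod_{i=1}^{|u|} g_{u_i}(z)\quad\text{for finite }u.
\]
For $j\ge0$ and a nonempty word $w$ over $\cB$, let
\[
\mu_x(j,w)=\Pr[\,w\text{ occupies positions }j+1,\dots,j+|w|\text{ of }Y_x\,].
\]
An algorithm is \emph{$k$-local} if it uses only estimates of the numbers $\mu_x(j,w)$ with $|w|\le k$.
When $\cB=\{-1,1\}$, the \emph{mean trace} is the sequence $\mu_x(j,1)-\mu_x(j,-1)$, and a mean-based algorithm uses only estimates of this sequence.

We call $\Ch$ \emph{identifiable} if distinct inputs of the same length, finite or infinite, always have different trace distributions.
We call it \emph{mean-identifiable} if they always have different mean traces.
In \emph{prefix reconstruction}, one is given $n$, a length $m\in\{n,n+1,\dots\}\cup\{\infty\}$, and traces of an unknown $x\in\cA^m$, and must output $x_1\cdots x_n$.
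Ordinary trace reconstruction is the case $m=n$.

\subsection{Our Contributions}

The tails of the output lengths enter through
\[
\psi(\theta)=\max_{a\in\cA}\E\big[\min(1,\theta^2M_a^2)\big],
\qquad
\Lambda(n)=\min_{0<\theta\le1}\Big(\frac1\theta+n\psi(\theta)\Big).
\]
By dominated convergence $\psi(\theta)\to0$ as $\theta\to0$, so $\Lambda(n)=o(n)$ for every channel.
If every $M_a$ has finite variance, then $\psi(\theta)=O(\theta^2)$ and $\Lambda(n)=O(n^{1/3})$.
If $\Pr[M_a>t]=O(t^{-\alpha})$ for all $a$, with $0<\alpha<2$, then integrating the tail gives $\psi(\theta)=O(\theta^\alpha)$ and $\Lambda(n)=O(n^{1/(1+\alpha)})$.

\begin{thm}\label{thm:main}
Let $\Ch$ be any discrete memoryless synchronization channel.
\begin{enumerate}[(i)]
\item If $\Ch$ is identifiable, then for some constant $k$ a $k$-local algorithm solves prefix reconstruction from $\exp(O(\Lambda(n)))$ traces with probability at least $1-e^{-n}$, for every $m\ge n$.
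If $\Ch$ is not identifiable, then for every large $n$ there is an $m\ge n$ for which prefix reconstruction is impossible from any number of traces.
\item If $\cB=\{-1,1\}$, the same statements hold for mean-based algorithms, with mean-identifiability in place of identifiability.
\end{enumerate}
\end{thm}

As in~\cite{DOS17}, we measure the cost of a local or mean-based algorithm by the accuracy that its estimates require.
Let
\[
\gamma_k(n)=\min_{x\ne y\in\cA^n}\ \sup_{j\ge0,\ |w|\le k}|\mu_x(j,w)-\mu_y(j,w)|.
\]
No $k$-local algorithm tolerates additive errors of size $\gamma_k(n)$, and no mean-based algorithm tolerates errors of size $2\gamma_1(n)$.
The proof of Theorem~\ref{thm:main}(i) shows that $\gamma_k(n)\ge\exp(-O(\Lambda(n)))$ for an identifiable channel and large enough $k$.

\begin{thm}\label{thm:lower}
Fix $k\ge 1$. Suppose that every $M_a$ has finite mean and that some $M_a$ is not constant.
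\begin{enumerate}[(i)]
\item We have $\gamma_k(n)\le\exp(-\Omega(n^{1/3}))$.
\item If some $M_a$ has infinite variance, then $\gamma_k(n)\le\exp(-\omega(n^{1/3}))$.
\item If $\Pr[M_a>t]=\Theta(t^{-\alpha})$ for some $a$ and some $1<\alpha<2$, then $\gamma_k(n)\le\exp(-\Omega(n^{1/(1+\alpha)}))$.
\end{enumerate}
\end{thm}

In particular, the tail assumption of~\cite{CDRV} can be replaced by a necessary and sufficient one.
A binary oblivious channel has $M_1$ and $M_{-1}$ distributed as a single variable $M$.
The non-degeneracy condition of~\cite{CDRV} says that the two one-symbol inputs have different mean traces.

\begin{coro}\label{coro}
Consider a binary oblivious channel that satisfies this condition, with $M$ non-constant and of finite mean.
The cost of mean-based reconstruction is $\exp(\Theta(n^{1/3}))$ if $M$ has finite variance, and is $\exp(\omega(n^{1/3}))$ otherwise.
If $\Pr[M>t]=\Theta(t^{-\alpha})$ with $1<\alpha<2$, the cost is $\exp(\Theta(n^{1/(1+\alpha)}))$.
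\end{coro}

\begin{proof}
By the two theorems, it suffices to check mean-identifiability.
Let $h_a(z)$ be the generating function of the mean trace of the one-symbol input $a$, and let $g(z)=\E[z^M]$.
For $|z|<1$, the generating functions of the mean traces of $x$ and $y$ differ by
\[
\big(h_1(z)-h_{-1}(z)\big)\sum_{i\ge1}\frac{x_i-y_i}{2}\,g(z)^{i-1}.
\]
The first factor is a nonzero analytic function.
For $x\ne y$ so is the second, because $g$ maps the open unit disk onto an open subset of it.
\end{proof}

Our proof uses identifiability only for inputs that differ in their first symbol, so only those pairs need to be checked.
For example, Theorem~\ref{thm:main} applies whenever $\cA=\cB$ and each $Y_a$ begins with $a$ with probability greater than $1/2$, however the errors are otherwise distributed.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose first that $x\ne y$ have the same length and the same trace distribution, and that they first differ at position $n_0$.
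For $n\ge n_0$, prepend to both a common word of length $n-n_0$.
The new inputs differ at position $n$ and still have the same trace distribution.
Prepending a common word also preserves equality of mean traces, since it shifts both traces by the same independent random amount.
This proves the negative statements.

Now suppose that $\Ch$ is identifiable or mean-identifiable.
No $Y_a$ is always empty, since otherwise $ab$ and $ba$ would have the same trace distribution.
We may therefore fix $q\in(0,1)$ with
\begin{equation}\label{eq:q}
\Pr[M_a=0]\le q\qquad\text{for all }a\in\cA.
\end{equation}
For $|z|<1$, define
\[
P_{x,w}(z)=\sum_{j\ge0}\mu_x(j,w)z^j,
\qquad\text{and, if }\cB=\{-1,1\},\qquad
P_x(z)=\tfrac12\big(P_{x,1}(z)-P_{x,-1}(z)\big).
\]
The theorem follows from two lemmas.

\begin{lem}\label{lem:pow}
Suppose that $\Ch$ is identifiable.
There are constants $k,c,C,\theta_0>0$ with the following property.
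Let $0<\theta\le\theta_0$, and let $x,y$ be inputs of the same length that differ among their first $n$ symbols.
Then there are a word $w$ with $|w|\le k$ and a point $z$ with $|z|\le1-c\theta^2$ such that
\[
|P_{x,w}(z)-P_{y,w}(z)|\ge\exp\big(-C/\theta-6n\psi(\theta)\big).
\]
If $\Ch$ is mean-identifiable, the same bound holds for $|P_x(z)-P_y(z)|$.
\end{lem}

\begin{lem}\label{lem:tail}
Let $\eps,\eta\in(0,1)$, and let $f(z)=\sum_{j\ge0}b_jz^j$ with $|b_j|\le1$.
If $|f(z)|\ge\eps$ for some $|z|\le1-\eta$, then $|b_j|\ge\eps\eta/2$ for some $j<\lceil\eta^{-1}\log(2/(\eps\eta))\rceil$.
\end{lem}

Let $\theta$ attain the minimum in the definition of $\Lambda(n)$.
By~\eqref{eq:q} we have $\psi(\theta)\ge(1-q)\theta^2$.
Hence $\Lambda(n)=\Omega(n^{1/3})$, and $\Lambda(n)=o(n)$ forces $\theta\le\theta_0$ for large $n$.
Apply Lemma~\ref{lem:pow}, and then Lemma~\ref{lem:tail} with $\eta=c\theta^2$.
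Since $1/\theta\le\Lambda(n)$, we obtain $\delta=\exp(-O(\Lambda(n)))$ and $N=O(\Lambda(n)^3)$ such that
\begin{equation}\label{eq:sep}
\max_{j<N,\ |w|\le k}|\mu_x(j,w)-\mu_y(j,w)|\ge\delta
\end{equation}
whenever $x,y$ have the same length and differ among their first $n$ symbols.

The algorithm estimates the $O(N)$ probabilities in~\eqref{eq:sep} by their empirical frequencies.
By Hoeffding's inequality and a union bound, $O((n+\log N)/\delta^2)=\exp(O(\Lambda(n)))$ traces make all the errors at most $\delta/3$ with probability at least $1-e^{-n}$.
The algorithm outputs the first $n$ symbols of any $\widehat x\in\cA^m$ whose probabilities are within $\delta/3$ of the estimates.
The true input is one such word, and by~\eqref{eq:sep} all such words have the same first $n$ symbols.
For part (ii), use the coefficients of $P_x$ in the same way.

We prove Lemmas~\ref{lem:pow} and~\ref{lem:tail} in Sections~\ref{sec:pow} and~\ref{sec:tail}.

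\section{Proof of Lemma~\ref{lem:pow}}\label{sec:pow}

Write $x=ux'$ and $y=uy'$, where $|u|<n$ and $x'_1\ne y'_1$.
In~\cite{DOS17,NP17,CDRV}, the prefix $u$ factors out of the difference of generating functions.
For $|w|>1$ it does not, because an occurrence of $w$ can begin in $Y_u$ and end in $Y_{x'}$.
These straddling occurrences need not be rare, whereas the signal we seek is exponentially small.
We therefore keep them as part of the analytic function, and control them only at one interior point.

For nonempty words $v$ and $w$, put
\[
D(v)=\mu_{x'}(0,v)-\mu_{y'}(0,v),\qquad Q_w(z)=P_{x',w}(z)-P_{y',w}(z).
\]
Let $D^*(w)$ be the maximum of $|D(v)|$ over nonempty $v$ with $|v|<|w|$, and set $D^*(w)=0$ if $|w|=1$.
These quantities depend on $(x',y')$ but not on $u$.

Let $\sigma=(1+q)/2$.
Each $g_a$ is continuous on the closed unit disk and has $g_a(1)=1$.
We can thus fix $r\in(0,1/4]$ such that $|g_a(z)|\ge\sigma$ for all $a$ and all $z$ in the closure $\overline\Omega$ of
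\[
\Omega=\{z:|z-(1-r)|<r\}.
\]
Expanding $|z-(1-r)|^2\le r^2$ gives
\begin{equation}\label{eq:disk}
1-|z|^2\ge(r^{-1}-1)|1-z|^2\qquad(z\in\overline\Omega),
\end{equation}
with equality on the boundary.
In particular, $1-|z|\ge|1-z|^2/2$ on $\overline\Omega$.
Define
\[
H_w(z)=\frac{P_{x,w}(z)-P_{y,w}(z)}{g_u(z)}.
\]
This function is analytic on $\Omega$ and continuous on $\overline\Omega\setminus\{1\}$.

\begin{lem}\label{lem:factor}
For every $w$ there is a constant $K_w$, independent of $u,x',y'$, such that
\[
|H_w(z)-Q_w(z)|\le K_wD^*(w)\qquad\text{for all }z\in\overline\Omega\setminus\{1\}.
\]
\end{lem}

\begin{lem}\label{lem:compact}
If $\Ch$ is identifiable, there are $c_0>0$ and a finite set $\cT$ of pairs $(w,z_0)$, with $z_0\in\Omega$, such that for all $u,x',y'$ some $(w,z_0)\in\cT$ satisfies $|H_w(z_0)|\ge c_0$.
\end{lem}

We prove these lemmas in Section~\ref{sec:proofs}.
We also use the following form of the two-constants theorem.

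\begin{lem}[{\cite[Section 4.3]{Ran95}}]\label{lem:two}
Let $f$ be analytic on an open disk, with $|f|\le B$, and suppose that $f$ extends continuously to a boundary arc $I$.
If $I$ has harmonic measure $\omega$ as seen from $z_0$, then $|f(z_0)|\le B^{1-\omega}(\sup_I|f|)^{\omega}$.
\end{lem}

Let $k$ be the largest length of a word appearing in $\cT$.
Choose $(w,z_0)$ by Lemma~\ref{lem:compact}, and put $f(z)=(1-z)^2H_w(z)$.
We have $|Q_w(z)|\le1/(1-|z|)$ and $D^*(w)\le1$.
By Lemma~\ref{lem:factor} and~\eqref{eq:disk}, it follows that $|f|\le2+K_w$ on $\Omega$.

For $\theta\le1/2$, consider the arc
\[
I=\{1-r+re^{it}:\theta\le t\le2\theta\}.
\]
The Poisson kernel of $\Omega$ at $z_0$ is bounded below, so $I$ has harmonic measure at least a constant times $\theta$.
Since $\cT$ is finite, this constant, the bound $2+K_w$, and the lower bound $c_0|1-z_0|^2$ on $|f(z_0)|$ can be chosen uniformly.
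Lemma~\ref{lem:two} gives a point $z\in I$ with
\begin{equation}\label{eq:arc}
|H_w(z)|\ge|f(z)|\ge e^{-C/\theta}.
\end{equation}

It remains to bound $g_u(z)$ from below.
On $I$ we have $2r\theta/\pi\le|1-z|\le2r\theta$.
By the equality case of~\eqref{eq:disk}, $c\theta^2\le1-|z|\le\theta^2$ for a constant $c>0$.
The argument $\varphi$ of $z$ satisfies $|\varphi|\le\theta$.
If $M,M'$ are independent copies of $M_a$, then
\begin{align*}
1-|g_a(z)|^2
&=\E\big[1-|z|^{M+M'}\cos((M-M')\varphi)\big]\\
&\le\E\big[1-|z|^{M+M'}\big]+\E\big[1-\cos((M-M')\varphi)\big]\\
&\le2\,\E[\min(1,\theta^2M)]+4\,\E[\min(1,\theta^2M^2)]\ \le\ 6\psi(\theta).
\end{align*}
Choose $\theta_0\le1/2$ with $6\psi(\theta_0)\le1/2$.
For $\theta\le\theta_0$ we get $|g_a(z)|\ge e^{-6\psi(\theta)}$, and hence $|g_u(z)|\ge e^{-6n\psi(\theta)}$.
Multiplying this by~\eqref{eq:arc} proves the first statement.

In the mean-based case no occurrence straddles, so $P_x-P_y=g_u\cdot(P_{x'}-P_{y'})$ exactly.
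The proof above applies to $H=P_{x'}-P_{y'}$, using the analogue of Lemma~\ref{lem:compact} noted at the end of the next subsection.
\qed

\subsection{Proofs of Lemmas~\ref{lem:factor} and~\ref{lem:compact}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Let $L=|Y_u|$.
An occurrence of $w$ lies inside $Y_u$, lies after $Y_u$, or straddles its end.
Occurrences of the first kind contribute equally for $x$ and $y$.
Since $Y_u$ is independent of the rest of the trace,
\begin{equation}\label{eq:factor}
P_{x,w}(z)-P_{y,w}(z)=g_u(z)Q_w(z)+\sum_{w=vv'}D(v')\,\E\big[z^{L-|v|};\,Y_u\text{ ends with }v\big],
\end{equation}
where the sum is over splittings into two nonempty words.
We have $|z|\ge1/2$ on $\overline\Omega$.
It therefore suffices to bound $|\E[z^L;\,Y_u\text{ ends with }v]|$ by $|g_u(z)|$ times a constant that depends only on $s=|v|$.

Let $F_i$ be the event that $Y_u$ ends with $v$ and that $i$ is the least number of final blocks of $Y_u$ with total length at least $s$.
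These events partition the event that $Y_u$ ends with $v$, and $F_i$ depends only on the last $i$ blocks.
The earlier blocks are independent of these.
Their length has a generating function of modulus at most $\sigma^{-i}|g_u(z)|$, so
\[
\big|\E[z^L;F_i]\big|\le\sigma^{-i}|g_u(z)|\Pr[F_i].
\]
On $F_i$, at most $s-1$ of the last $i-1$ blocks are nonempty.
By~\eqref{eq:q} and a union bound, $\Pr[F_i]\le i^sq^{i-s}$.
The series $\sum_{i\ge1}\sigma^{-i}i^sq^{i-s}$ converges because $q<\sigma$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Pad finite inputs with a blank symbol, so that all inputs lie in a compact product space.
Let $\cK$ be the set of pairs $(x',y')$ of nonempty inputs that have the same length and different first symbols.
This set is closed, and hence compact.

For fixed $j$ and $w$, the map $x\mapsto\mu_x(j,w)$ is continuous.
Indeed, suppose that two distinct padded inputs agree on their first $i$ coordinates.
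Then both have length at least $i$, and their traces can be coupled to share their first $i$ blocks.
By~\eqref{eq:q}, these blocks have total length at least $j+|w|$ with probability tending to $1$ as $i\to\infty$, uniformly in the inputs.
Thus $D^*(w)$ is continuous on $\cK$.
By dominated convergence, so is $Q_w(z_0)$ for every fixed $|z_0|<1$.

Fix a pair in $\cK$.
The distribution of a random finite or infinite word is determined by the probabilities of its finite prefixes.
By identifiability, there is therefore a word $w$ with $D(w)\ne0$.
Choose a \emph{shortest} one, so that $D^*(w)=0$.
The function $Q_w$ is analytic on the unit disk and $Q_w(0)=D(w)\ne0$, so there is $z_0\in\Omega$ with $Q_w(z_0)\ne0$.
The continuous function
\[
|Q_w(z_0)|-K_wD^*(w)
\]
is positive at our pair, and hence is bounded below by a positive constant on a neighborhood of it.
By Lemma~\ref{lem:factor}, this function is a lower bound on $|H_w(z_0)|$ for \emph{every} prefix $u$.
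Finitely many of these neighborhoods cover $\cK$, which gives $\cT$ and $c_0$.
\end{proof}

If $\Ch$ is mean-identifiable, then $P_{x'}-P_{y'}$ is a nonzero analytic function for each pair in $\cK$.
The same covering argument gives finitely many points of $\Omega$, at one of which $|P_{x'}-P_{y'}|\ge c_0$.

\section{Proof of Lemma~\ref{lem:tail}}\label{sec:tail}

Let $N=\lceil\eta^{-1}\log(2/(\eps\eta))\rceil$.
The terms of $f(z)$ with $j\ge N$ have total modulus at most $e^{-\eta N}/\eta\le\eps/2$.
The remaining terms have total modulus at most $\eta^{-1}\max_{j<N}|b_j|$.
This quantity must therefore be at least $\eps/2$.
\qed

\section{The Bounds and Conditions in Theorem~\ref{thm:main} are Necessary}

We now prove Theorem~\ref{thm:lower}.
The hard inputs are built from two words that have the same output length distribution.
Their statistics are then governed by a bounded number of polynomials in one variable, which the following lemma makes nearly equal.

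\begin{lem}\label{lem:pigeon}
Let $R,J\ge1$ be integers, and put $\ell=5RJ^2$ and $\rho=1/(10e^2RJ)$.
Suppose that each element $s$ of a set of size $2^\ell$ is assigned $R$ polynomials $C^s_1,\dots,C^s_R$ of degree less than $2\ell$, with coefficients in $[0,1]$.
Then there are $s\ne s'$ such that
\[
|C_i^s(\zeta)-C_i^{s'}(\zeta)|\le2\ell(J+2)e^{-J}\qquad\text{for all }i\text{ and all }|\zeta-1|\le\rho.
\]
\end{lem}

\begin{proof}
Write one of the polynomials as $\sum_jb_j(\zeta-1)^j$.
Then $0\le b_j\le2\ell(2\ell)^j/j!$.
Since $2\ell\rho=Je^{-2}$, we have $b_j\rho^j\le2\ell e^J$ for every $j$, and $b_j\rho^j\le2\ell e^{-j}$ for $j\ge J$.
Divide $[0,2\ell e^J]$ into $\lceil e^{2J}\rceil$ intervals of length at most $2\ell e^{-J}$.
For each $s$, record the intervals that contain the $RJ$ numbers $b_j\rho^j$ with $j<J$.
There are at most $e^{3RJ^2}<2^\ell$ possible records, so two elements share a record.
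For these two, the terms with $j<J$ differ by at most $2\ell Je^{-J}$ in total, and the other terms by at most $4\ell e^{-J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $a$ be a symbol with non-constant $M_a$.
In parts (ii) and (iii), take it to be the symbol in the hypothesis.
Fix $b\ne a$.
Let $d$ be the largest integer such that the support of $|Y_{ab}|$ lies in one residue class modulo $d$.
The words $A=(ab)^d$ and $B=(ba)^d$ both have length generating function $G=(g_ag_b)^d$.

\medskip\noindent\emph{Decay of $G$.}
Define
\[
\eta(\rho)=\inf\{-\log|G(z)|:\ |z|=1,\ |G(z)-1|\ge\rho\}.
\]
We claim that, as $\rho\to0$, the three parts of the theorem give respectively
\begin{equation}\label{eq:eta}
\eta(\rho)=\Omega(\rho^2),\qquad\eta(\rho)/\rho^2\to\infty,\qquad\eta(\rho)=\Omega(\rho^\alpha).
\end{equation}
The function $G(e^{i\theta})$ has period $2\pi/d$, so we may assume $|\theta|\le\pi/d$.
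In this range $|G(e^{i\theta})|<1$ unless $\theta=0$, by the maximality of $d$.
The means are finite, so $|G(e^{i\theta})-1|=O(|\theta|)$.
It thus suffices to prove the corresponding lower bounds on $-\log|G(e^{i\theta})|$ in terms of $|\theta|$, as $\theta\to0$.
For independent copies $M,M'$ of $M_a$,
\[
-2\log|G(e^{i\theta})|\ge1-|g_a(e^{i\theta})|^2=\E[1-\cos((M-M')\theta)].
\]
By Fatou's lemma, the right side divided by $\theta^2$ has lower limit at least $\mathrm{Var}(M_a)\in(0,\infty]$.
This gives the first two claims.
For the third, choose a constant $K>1$ with $\Pr[t<M\le Kt]=\Omega(t^{-\alpha})$, and take $t=1/(K|\theta|)$.
With probability $\Omega(|\theta|^\alpha)$ we have both $t<M\le Kt$ and $M'\le t/2$.
On this event $(M-M')|\theta|\in[1/(2K),1]$, which proves~\eqref{eq:eta}.

\medskip\noindent\emph{The inputs.}
Let $R=2\sum_{i<k}|\cB|^i$.
Let $J$ be a large integer with $J=o(\sqrt n)$, to be chosen below, and take $\ell$ and $\rho$ from Lemma~\ref{lem:pigeon}.
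For $s\in\{A,B\}^\ell$, consider the input of length $n$
\[
x(s)=u\,A^{N}A^\ell s,\qquad\text{where }|u|=n\bmod2d\text{ and }N=\lfloor n/2d\rfloor-2\ell=\Omega(n).
\]
Here $u$ is a fixed word.
Call $u$ and the copies of $A$ and $B$ the \emph{pieces} of $x(s)$.

Fix $w$ with $|w|\le k$.
Classify the occurrences of $w$ by the piece $X$ in whose output they begin, and by the suffix $v'$ of $w$ that lies beyond that output.
The suffix $v'$ may be empty, and $|v'|<k$.
The contribution of such a class to $P_{x(s),w}(z)$ is a product of three factors:
\begin{enumerate}[(a)]
\item the length generating function of the earlier pieces;
\item a function $h_{X,w,v'}(z)$ that depends only on $X$, $w$, and $v'$;
\item the probability that the trace of the later pieces begins with $v'$.
\end{enumerate}
Explicitly, $h_{X,w,v'}=P_{X,w}$ if $v'$ is empty.
Otherwise $w=vv'$ and $h_{X,w,v'}(z)=\E[z^{|Y_X|-|v|};\,Y_X\text{ ends with }v]$.
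Because the means are finite, all these series converge absolutely on $|z|=1$, and the functions $h_{X,w,v'}$ are bounded there by a constant.

Number the last $2\ell$ pieces $0,\dots,2\ell-1$.
For $X\in\{A,B\}$ and $|v'|<k$, let $C^s_{X,v'}(\zeta)$ be the polynomial whose coefficient of $\zeta^t$ is the probability in (c) for piece $t$ if that piece equals $X$, and is $0$ otherwise.
This defines $R$ polynomials with coefficients in $[0,1]$.
The last $2\ell$ pieces contribute
\[
g_u(z)\,G(z)^N\sum_{X,v'}h_{X,w,v'}(z)\,C^s_{X,v'}(G(z))
\]
to $P_{x(s),w}(z)$, where $v'$ ranges over the suffixes of $w$ shorter than $w$.

Every earlier piece is followed by at least $\ell$ copies of $A$.
Its contribution depends on $s$ only through (c), and only on the event that these $\ell$ copies output fewer than $k$ symbols.
This event has probability $e^{-\Omega(\ell)}$.

Choose $s\ne s'$ by Lemma~\ref{lem:pigeon}.
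For $|z|=1$, either $|G(z)-1|\le\rho$ and the lemma applies at $\zeta=G(z)$, or $|G(z)|^N\le e^{-N\eta(\rho)}$.
In the second case we bound each polynomial by $2\ell$.
Altogether,
\[
\sup_{|z|=1}|P_{x(s),w}(z)-P_{x(s'),w}(z)|\le n^{O(1)}\big(e^{-J}+e^{-N\eta(\rho)}+e^{-\Omega(\ell)}\big).
\]
By Cauchy's estimate, the same bound holds for every coefficient.
The pair $s,s'$ does not depend on $w$, so the bound holds for $\gamma_k(n)$.

Finally, recall that $\rho=\Theta(1/J)$ and $\ell=\Theta(J^2)$, and use~\eqref{eq:eta}.
Part (i) follows from $J=\lceil n^{1/3}\rceil$, and part (iii) from $J=\lceil n^{1/(1+\alpha)}\rceil$.
For part (ii), take $J=\lceil Kn^{1/3}\rceil$ with $K$ an arbitrarily large constant.
Then $N\eta(\rho)\ge J$ for all large $n$, and the claim follows.
\end{proof}

\subsection{Two Channels that Delimit the Dichotomy}

The window length in Theorem~\ref{thm:main} must depend on the channel.
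Fix $k$.
On input $a\in\{-1,1\}$, output the empty word with probability $1/3$.
Otherwise, output a uniformly random word in $\{-1,1\}^{k+1}$ whose entries have product $a$.
A window of at most $k$ symbols never contains a whole nonempty block.
Its contents are therefore uniform, and no $k$-local algorithm learns anything about the input.
However, consider the product of the first $k+1$ trace symbols, taken to be $0$ for an empty trace.
Its mean is within $1/3$ of $2x_1/3$.
The channel is thus identifiable, and $\exp(O(n^{1/3}))$ traces suffice.

The condition on infinite inputs does not follow from the condition on finite ones.
Consider the noiseless channel $a\mapsto0$, $b\mapsto01$, $c\mapsto11$.
No codeword is a suffix of another, so distinct finite inputs have distinct traces.
Yet $accc\cdots$ and $bccc\cdots$ both produce $0111\cdots$, so the first symbol of an infinite input cannot be recovered.
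Theorem~\ref{thm:main} is an exact dichotomy for prefix reconstruction.
For channels that confuse only infinite inputs, it makes no claim about the special case $m=n$.

\section{Future Work}

We have shown that every identifiable synchronization channel with finite variance admits reconstruction from $\exp(O(n^{1/3}))$ traces.
When the output lengths are random, this is optimal for mean-based and bounded-window algorithms.
We have not determined the cost for unrestricted algorithms.
The main remaining question is whether the quasipolynomial bounds known for the deletion channel extend to every identifiable channel with finite variance.

Our constants come from a compactness argument and concern sample complexity only.
It would be useful to bound them explicitly and to find a decoder whose running time matches the sample bound.
Channels with hidden states remain open, as does the case $m=n$ for channels that confuse only infinite inputs.

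\end{document}
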